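\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title[CMC foliations of quasi-Fuchsian manifolds]{Constant mean curvature foliations of quasi-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guaraco, Lima and Vargas Pallete foliated every quasi-Fuchsian manifold by surfaces that are minimal or have non-vanishing mean curvature. We show that all the leaves can be taken to have constant mean curvature when the manifold contains a minimal fiber with principal curvatures in $[-4/5,4/5]$. A conjecture of Thurston predicts this for the interval $(-1,1)$, and earlier results cover only a very small neighborhood of the Fuchsian locus. In an arbitrary quasi-Fuchsian manifold, we obtain constant mean curvature for every leaf that reaches distance $2$ from the convex core. Finally, we show that in each genus Thurston's interval cannot be replaced by $(-1-\e,1+\e)$.
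\end{abstract}

\maketitle

\section{Main results}

Let $M\simeq\Sigma\times\R$ be a quasi-Fuchsian manifold, where $\Sigma$ is a closed oriented surface of genus at least $2$. By a \emph{fiber} we mean an embedded surface isotopic to $\Sigma\times\{0\}$. How well can one control the mean curvature in a foliation of $M$ by fibers? Guaraco, Lima and Vargas Pallete \cite[Theorem 1.5]{GLP} proved that its sign can always be controlled: there is a smooth foliation in which each leaf is minimal or has non-vanishing mean curvature. In this paper we replace this sign condition by constant mean curvature (CMC).

For us the mean curvature of a fiber is the average of its principal curvatures, with the sign that gives $\tanh r$ at signed distance $r$ from a totally geodesic fiber. A \emph{monotone CMC foliation} is a diffeomorphism $\Sigma\times(-1,1)\to M$ that maps $\Sigma\times\{H\}$ to a fiber of constant mean curvature $H$. By the maximum principle, each leaf is then the only fiber with its mean curvature. In particular, such a foliation does not always exist \cite{HW}.

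A conjecture attributed to Thurston says that it exists whenever $M$ is \emph{almost-Fuchsian}, that is, contains a minimal fiber with principal curvatures in $(-1,1)$. A proof was announced in the preprint \cite{Wang}, but the later works \cite{CMS,HLZ} treat the conjecture as open. Choudhury, Mazzoli and Seppi \cite{CMS} proved it on an unspecified neighborhood of the Fuchsian locus. Huang, Lin and Zhang \cite{HLZ} proved it when the $C^1$ norm of the second fundamental form of the minimal fiber is below a universal constant, which is at most $7\cdot10^{-6}$. Our main result is:

\begin{theorem}\label{thmAF}
Let $M$ be a quasi-Fuchsian manifold containing a minimal fiber with principal curvatures in $[-4/5,4/5]$. Then $M$ has a monotone CMC foliation.
\end{theorem}

Next, we drop all curvature assumptions. Mazzeo and Pacard \cite{MP} showed that some neighborhood of each end of $M$ is foliated by CMC surfaces (see also \cite{Quinn}). The range of mean curvatures that occur was shown in \cite{CMS} to be locally uniform in $M$. We obtain a range that depends neither on $M$ nor on the genus. This strengthens the foliation theorem of \cite{GLP} for every quasi-Fuchsian manifold.

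\begin{theorem}\label{thmEnds}
Every quasi-Fuchsian manifold has a smooth foliation by fibers such that:
\begin{enumerate}
\item each leaf is minimal or has non-vanishing mean curvature;
\item the two ends are monotonically foliated by CMC leaves, with mean curvature ranging over $(-1,-19/20]$ and $[19/20,1)$;
\item every point at distance more than $\frac12\log39\approx1.83$ from the convex core lies on one of these CMC leaves.
\end{enumerate}
\end{theorem}

Finally, we look just outside the almost-Fuchsian range. Uhlenbeck \cite{Uhl} proved that a minimal fiber with principal curvatures in $[-1,1]$ is the only minimal fiber. Huang and Lowe \cite{HL} found examples in which uniqueness persists beyond this range. We show that there is no uniform margin, either for uniqueness or for CMC foliations.

\begin{theorem}\label{thmSharp}
For every $\e>0$ and every genus at least $2$, there is a quasi-Fuchsian manifold that contains a minimal fiber with principal curvatures in $(-1-\e,1+\e)$ and has no monotone CMC foliation. Moreover, it contains a second minimal fiber.
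\end{theorem}

\begin{remark}
Let $\lambda_*$ be the supremum of the numbers that can replace $4/5$ in Theorem \ref{thmAF}. Our results give $4/5\le\lambda_*\le1$, and Thurston's conjecture is the statement $\lambda_*=1$. We do not settle it for maximal principal curvature between $4/5$ and $1$. We also do not address manifolds fibered over the circle, which are the other case of \cite[Theorem 1.5]{GLP}.
\end{remark}

\section{Examples, ideas and organization}

In a Fuchsian manifold, the leaf of mean curvature $H$ is the level set $r=\artanh H$ of the signed distance to the totally geodesic fiber. In general we look for the leaves as graphs over a family of parallel surfaces, and we follow them as $H$ varies. As long as a leaf is strictly stable, it can be continued and it moves monotonically. The problem is therefore to prove stability a priori.

The obvious sufficient condition for stability is $|A|^2<2$, where $A$ is the second fundamental form of the leaf. This would require a sharp estimate of second derivatives. We use instead a criterion that involves only the height and the slope of the graph (Lemma \ref{stability}). It comes from Legendre's classical device of adding a divergence to the second variation. We bound the slope by a function of the height that vanishes at both ends of the range of possible heights (Lemma \ref{touch}). This is in the spirit of Modica's gradient bound \cite{Modica}. The maximum principle for the slope is also the main tool in \cite{HLZ}, where it is applied along a flow. Both lemmas are in Section \ref{secGraphs}.

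In Section \ref{secAF} we apply them to the surfaces parallel to the minimal fiber and prove Theorem \ref{thmAF}. A gradient estimate on the minimal fiber (Lemma \ref{gradlambda}) removes the need for a $C^1$ hypothesis. In Section \ref{secEnds} we apply them to Epstein surfaces, which were used for related purposes in \cite{Quinn,CMS}, and prove Theorem \ref{thmEnds}.

The example behind Theorem \ref{thmSharp} is a minimal ribbon in $\HH^3$ that winds around a distant geodesic. Its principal curvatures barely exceed $1$, however tightly it is wound. If it is wound tightly enough, it does not minimize area. In Section \ref{secSharp} we graft this ribbon into a closed surface along a short curve.

\section{CMC graphs over parallel surfaces}\label{secGraphs}

Let $g$ be a metric on $\Sigma$ and let $B$ be the real part of a holomorphic quadratic differential. We regard $B$ as a traceless Codazzi endomorphism with eigenvalues $\pm\lambda$, $\lambda\ge0$. Away from the zeros of $B$ we have $|\nabla\lambda|=\frac12|\nabla B|$, and we use this to define $|\nabla\lambda|$ everywhere. The endomorphism $\nabla_vB$ has eigenvalues $\pm|\nabla\lambda|\,|v|_g$. We consider metrics $dr^2+g(E\cdot,E\cdot)$ of two kinds:
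\begin{align}
E&=\cosh r+(\sinh r)B, & K_g&=-1-\lambda^2;\tag{U}\label{U}\\
E&=\cosh r+\tfrac12e^{-r}B, & K_g&=-1.\tag{E}\label{E}
\end{align}
Both are hyperbolic wherever $E$ is positive definite \cite{Uhl,KS}.

Put $n=\partial_r$ and $U=\nabla^2r$. Then $Un=0$, and $U=E'E^{-1}$ on horizontal vectors. We write $\mu_1\ge\mu_2$ for its horizontal eigenvalues and $k=(\mu_1+\mu_2)/2$. For horizontal $v,v',v''$,
\begin{equation}\label{DU}
\begin{gathered}
(\nabla_nU)(v,v')=\langle v,v'\rangle-\langle Uv,Uv'\rangle,\qquad
(\nabla_vU)(n,v')=-\langle Uv,Uv'\rangle,\\
(\nabla_vU)(v',v'')=c_0\,g\big((\nabla_vB)v',v''\big),
\end{gathered}
\end{equation}
where $c_0=1$ in case \eqref{U} and $c_0=-\frac12$ in case \eqref{E}. The components containing $n$ at least twice vanish. The last formula holds because the connection of a level set is $E^{-1}\nabla^gE$, and $\nabla^g_v(E'E^{-1})=c_0E^{-1}(\nabla_vB)E^{-1}$.

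Let $S=\{r=u\}$ be a graph over $\Sigma$ with upward unit normal $\nu$, shape operator $A=\nabla\nu$ and constant mean curvature $H$. At a point of $S$, choose a horizontal orthonormal frame $v_1,v_2$ such that
\[
\nu=\Theta n-\sigma v_1,\qquad \Theta>0,\quad\sigma\ge0,\quad\Theta^2+\sigma^2=1 .
\]
Then $e_1=\sigma n+\Theta v_1$ and $e_2=v_2$ span $TS$, and $\nabla^Sr=\sigma e_1$. We set
\begin{gather*}
a=U(v_1,v_1),\qquad b=U(v_2,v_2),\qquad c=U(v_1,v_2),\\
\Omega=\sigma\big[\Theta^2(\nabla_{v_1}U)(v_1,v_1)+(\nabla_{v_1}U)(v_2,v_2)\big].
\end{gather*}
Note that $(a,b,c^2)=(k+z,\,k-z,\,\mu^2-z^2)$ for some $|z|\le\mu:=(\mu_1-\mu_2)/2$. Since $\nabla_S^2r=U|_S-\Theta A$, we have
\begin{equation}\label{Y}
Y:=\Delta_Sr=\Theta^2a+b-2H\Theta=2(k-H)+\sigma^2(H-a)+H(1-\Theta)^2 .
\end{equation}

\begin{lemma}\label{Omega}
Let $\alpha$ be the largest eigenvalue of $E^{-1}$. If $\sigma^2\le\frac12$, then
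$\Theta|\Omega|\le\frac{3\sqrt3}{16}|c_0|\,|\nabla\lambda|\,\alpha^3$.
\end{lemma}

\begin{proof}
Let $\beta$ be the other eigenvalue of $E^{-1}$. Let $q_1\ge q_2$ be the eigenvalues, with respect to $g$, of
\[
Q=\Theta^2v_1\otimes v_1+v_2\otimes v_2=E^{-2}-\sigma^2v_1\otimes v_1.
\]
Put $\tau=\sigma|v_1|_g/\alpha\le\sigma$. Since $Q\ge\frac12E^{-2}$, we have $2q_2\ge\beta^2$. Hence $q_1-q_2=\operatorname{tr}Q-2q_2\le\alpha^2(1-\tau^2)$. By \eqref{DU},
\[
\Theta|\Omega|\le\Theta\sigma|c_0||\nabla\lambda||v_1|_g(q_1-q_2)\le|c_0||\nabla\lambda|\alpha^3\,\tau(1-\tau^2)^{3/2},
\]
and the right side is largest at $\tau=\frac12$.
\end{proof}

\begin{definition}
A \emph{barrier} of height $p_0\in(0,\frac12]$ on an interval of length $L$ is the function $p(r)=p_0(1-\xi^2)$, where $\xi$ is the affine function of $r$ that increases from $-1$ to $1$ on the interval. We put $\kappa=2p_0/L$. A graph is \emph{admissible} if $\sigma^2\le p(r)$ at all its points, and \emph{strictly admissible} if $\sigma^2<p(r)$ at all its points.
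\end{definition}

The heights of an admissible graph lie in the given interval, because $p<0$ outside it.

\begin{lemma}\label{touch}
Let $S$ be an admissible CMC graph. At a point where $\sigma^2=p(r)>0$,
\begin{equation}\label{eqtouch}
\kappa^2\Big(1+\xi^2-\xi^2\frac{\sigma^2}{\Theta^2}\Big)+3\kappa\xi Y+Y^2\le\sigma^2(G+aY)+\Theta|\Omega|,
\end{equation}
where $G=\max_{i\ne j}\big[\mu_j(\mu_j-\mu_i)-\Theta^2(1-\mu_i^2)\big]$.
\end{lemma}

\begin{proof}
We have $e_i(\Theta)=A(e_i,\nabla^Sr)+U(e_i,\nu)$. Since $\operatorname{div}A=0$,
\[
\Delta_S\Theta=-\Theta|A|^2+2\langle A,U|_S\rangle-2H\sigma^2a+\textstyle\sum_i(\nabla_{e_i}U)(e_i,\nu).
\]
By \eqref{DU} the last sum equals $-\sigma^2\Theta-\Theta|U|^2+3\sigma^2\Theta(a^2+c^2)-\Omega$. Multiply by $\Theta$, and use $\big|U|_S\big|^2=\Theta^4a^2+2\Theta^2c^2+b^2$ and $2H\Theta=\Theta^2a+b-Y$. This gives
\begin{equation}\label{bochner}
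\Theta\Delta_S\Theta=-|\nabla_S^2r|^2+\sigma^2\big[b^2-ab+\Theta^2(a^2+3c^2-1)+aY\big]-\Theta\Omega .
\end{equation}
As a function of $z$, the expression $b^2-ab+\Theta^2(a^2+3c^2-1)$ is quadratic with leading coefficient $2\sigma^2$. It is therefore at most the larger of its values at $z=\pm\mu$, which is $G$.

At the given point, $\Theta^2+p(r)$ has a minimum and $p'=-2\kappa\xi$. The first order condition gives
\[
|\nabla\Theta|^2=\kappa^2\xi^2\sigma^2/\Theta^2,\qquad\nabla_S^2r=\diag(-\kappa\xi,\;Y+\kappa\xi).
\]
The second order condition gives $\Theta\Delta_S\Theta+|\nabla\Theta|^2\ge\kappa\xi Y+\kappa^2(1-\xi^2)$. Substituting \eqref{bochner} yields \eqref{eqtouch}.
\end{proof}

We call $S$ \emph{strictly stable} if the second variation of $\operatorname{Area}-2H\operatorname{Vol}$ is positive definite, with no volume constraint. Equivalently, $-\mathcal L$ is a positive operator, where $\mathcal L=\Delta_S+|A|^2-2$.

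\begin{lemma}\label{stability}
Let $S$ be a CMC graph and let $\chi=r-r_0$ for a constant $r_0$. Put
\[
R(a,b)=2(1+\mu_1\mu_2-2Hk)+2\chi(k-H)+2H(1-\Theta)(2k+\chi)+\sigma^2\chi a-\frac{\sigma^2}{\Theta^2}(b+\chi)^2 .
\]
If $R(\mu_1,\mu_2)>0$ and $R(\mu_2,\mu_1)>0$ at every point of $S$, then $S$ is strictly stable.
\end{lemma}

\begin{proof}
On graphs the functional is $\int_\Sigma F(x,u,du)\,dA_g$, where
\[
F(x,u,P)=J\sqrt{1+|P|^2}-2H\int^uJ\,dr,\qquad J=\det E,
\]
and $|P|$ is measured in the level set $r=u$. We have $J_u=2kJ$ and $J_{uu}=2(1+\mu_1\mu_2)J$. Also $\partial_u|P|^2=-2U(P,P)$ and $\partial_u^2|P|^2=6|UP|^2-2|P|^2$. In the frame $v_1,v_2$ we have $P=du=(\sigma/\Theta,0)$, and so
\begin{gather*}
\Theta F_u/J=Y,\qquad F_P/J=(\sigma,0),\qquad F_{PP}/J=\diag(\Theta^3,\Theta),\qquad F_{uP}/J=\sigma(b-\Theta^2a,\,-2c),\\
\Theta F_{uu}/J=2(1+\mu_1\mu_2)-4Hk\Theta+\sigma^2(3a^2+3c^2-1-4ka)-\sigma^4a^2 .
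\end{gather*}
The second variation in the direction $\varphi$ is the integral of $F_{uu}\varphi^2+2\varphi F_{uP}\cdot d\varphi+F_{PP}(d\varphi,d\varphi)$. We add to it the divergence of $\chi\varphi^2F_P$. By the Euler--Lagrange equation, this divergence equals
\[
\varphi^2(P\cdot F_P+\chi F_u)+2\chi\varphi\,F_P\cdot d\varphi .
\]
The new integrand is a quadratic form in $(\varphi,d\varphi)$. Completing the square in $d\varphi$, we see that it is positive definite if
\[
\Theta F_{uu}/J+\sigma^2+\chi Y-\frac{\sigma^2}{\Theta^2}(b-\Theta^2a+\chi)^2-4\sigma^2c^2>0 .
\]
The left side simplifies to $R(a,b)-\sigma^2c^2$. This is quadratic in $z$ with leading coefficient $\sigma^2-\sigma^2/\Theta^2\le0$. Hence it is positive if it is positive at $z=\pm\mu$.
\end{proof}

\begin{lemma}\label{continuation}
Let the metric, the number $H$ and the barrier depend smoothly on a parameter in an interval. Assume that, for each parameter, every admissible graph of mean curvature $H$ is strictly admissible and strictly stable. Then any one such graph extends to a smooth family of them over the whole interval. If the metric is fixed and the parameter is $H$, then $\partial_Hu>0$.
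\end{lemma}

\begin{proof}
The implicit function theorem gives a locally unique continuation, and it remains admissible. Admissible graphs are bounded in $C^1$ over compact sets of parameters. They are therefore bounded in every $C^m$, by the estimates for quasilinear equations in divergence form \cite[Chapters 6 and 13]{GT}. So the family cannot stop before the end of the interval. Finally, $\mathcal L(\Theta\,\partial_Hu)=-2$, and $-\mathcal L$ obeys the maximum principle because it is positive.
\end{proof}

\section{Foliations of almost-Fuchsian manifolds}\label{secAF}

In this section $\Sigma\subset M$ is a minimal fiber with induced metric $g$, shape operator $B$ and $\lambda\le4/5$. By \cite{Uhl}, $M$ is $\Sigma\times\R$ with the metric \eqref{U}. The Fuchsian case is clear, so we assume $\lambda\not\equiv0$. All decimals below are exact numbers.

\begin{lemma}\label{gradlambda}
On $\Sigma$ we have $|\nabla\lambda|^2\le\frac{17}4\big(\frac{16}{25}-\lambda^2\big)$. Consequently $\Theta|\Omega|\le0.716$ on a graph wherever $\sigma^2\le\frac12$.
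\end{lemma}

\begin{proof}
Put $P=|\nabla\lambda|^2$ and $Z=\lambda^2$. Both are smooth, and $K_g=-1-Z$. Holomorphicity gives $\Delta\log\lambda=2K_g$ where $\lambda>0$, hence $\Delta Z=4P+4K_gZ$. Where $P$ and $\lambda$ are positive, take a frame whose first vector points along $\nabla\lambda$. Bochner's formula then reads
\[
\tfrac12\Delta P=\lambda_{11}^2+2\lambda_{12}^2+(2K_g\lambda-\lambda_{11})^2-(7+11Z)P .
\]
Fix $\ell$ slightly larger than $4/5$, and let $C$ be the maximum of $P/(\ell^2-Z)$. Suppose $C\ge17/4$. At a point where $C$ is attained, $P>0$ and $P+CZ$ has a maximum.

If $\lambda=0$ there, then by continuity $\Delta(P+CZ)\ge(4C-14)P>0$, which is impossible. Otherwise $\lambda_{11}=-C\lambda$ and $\lambda_{12}=0$, so
\[
\tfrac14\Delta(P+CZ)=Z(C-1-Z)(C-2-2Z)+C(\ell^2-Z)\big(C-\tfrac72-\tfrac{11}2Z\big).
\]
After division by $C^2$, the right side increases with $C$. For $C=17/4$ and $\ell=4/5$ it equals
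\[
2Z^3+(14.625Z^2-10.835Z+2.04),
\]
and the quadratic has negative discriminant. So the right side is positive for $\ell$ close to $4/5$, again a contradiction. Letting $\ell\to4/5$ proves the first claim.

We have $\alpha^{-1}=\cosh r-\lambda\sinh|r|\ge\sqrt{1-Z}$. Also $(\frac{16}{25}-Z)/(1-Z)^3\le\frac4{27}(\frac{25}9)^2$. Lemma \ref{Omega} now gives $\Theta|\Omega|\le25\sqrt{17}/144<0.716$.
\end{proof}

\subsection{The barrier}
Fix $H\in(0,1)$ and write
\[
t=\artanh H,\qquad s^2=1-H^2,\qquad T=\tanh r,\qquad N=\frac{1-\lambda^2}{1-\lambda^2T^2}.
\]
The principal curvatures of the level sets are $\mu_{1,2}=\tanh(r\pm\artanh\lambda)$. Thus $k=NT$ and $1+\mu_1\mu_2=N(1+T^2)$. For $r\ge t$ we have $0<\mu_1<1$ and
\begin{equation}\label{basic}
\frac9{25-16H^2}\le N\le1,\qquad \mu_2\ge\frac{5H-4}{5-4H}\ge H-1,\qquad 0\le T-H\le s^2(r-t).
\end{equation}
Moreover $k_*(r)\le k\le T$, where $k_*(r)=\sinh2r/(\cosh2r+\frac{41}9)$ is the value of $k$ for $\lambda=4/5$. The maximum of $k_*'$ is $1681/3200<0.526$.

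Define $L>0$ by $k_*(t+L)=H$. Equivalently,
\begin{equation}\label{HL}
H=\frac{9\sinh2L}{41-9\cosh2L},\qquad L<\tfrac12\log\tfrac{41}9 .
\end{equation}
Here $H$ is a convex function of $L$. The tangent line at $L=0$ gives $H\ge9L/16$, and the one at $L=\frac12\log3$ gives $H\ge1.579L-0.4064$. Using the first for $L\le0.4$ and the second for $L\ge0.4$, we get $H\ge\frac32L-\frac38$. In summary,
\begin{equation}\label{L1}
L<0.76,\qquad L\le\tfrac{16}9H,\qquad L\le\tfrac14+\tfrac23H .
\end{equation}
These imply
\begin{equation}\label{L2}
L^2\le0.8H,\qquad s^2L\le0.44,\qquad L(2-H)^2\le1.324,\qquad L(1.09-0.65H)\le0.46 .
\end{equation}
For the first of these, treat $L\le0.45$ and $L\ge0.45$ separately. For the other three, replace $L$ by $\frac14+\frac23H$ and maximize over $H$.

We use the barrier of height $p_0=0.65L<\frac12$ on $[t,t+L]$, so that $\kappa=1.3$. In terms of $y=t+L-r=L(1-\xi)/2$, it is
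\begin{equation}\label{barrier}
p=0.65L(1-\xi^2)=2.6\,y(1-y/L).
\end{equation}

\begin{proposition}\label{AFslope}
An admissible graph of mean curvature $H$ is strictly admissible.
\end{proposition}

\begin{proof}
By \eqref{Y}, $\Delta_Sr=2(k-H)+O(|\nabla^Sr|^2)$, and $k_*(r)\le k\le\tanh r$. If $r$ takes the value $t$ or $t+L$ on $S$, the strong maximum principle shows that $r$ is constant. Then $\lambda\equiv0$ or $\lambda\equiv4/5$. We have excluded the first case, and the second is impossible because $B$ has zeros. Hence $p(r)>0$ on $S$.

Suppose that $\sigma^2=p(r)$ at some point, and put $x=|\xi|$. Since $\Theta^2\ge\frac12$ and $0<\mu_1<1$, both expressions in the definition of $G$ are at most $\frac12(1-\mu_2)^2$. By \eqref{basic} and \eqref{L2}, it follows that $\sigma^2G\le0.431(1-x^2)$. Also $\sigma^2\le m:=\frac12(1-x^2)$, and so $1-\sigma^2/\Theta^2\ge2x^2/(1+x^2)$. Lemmas \ref{touch} and \ref{gradlambda} give
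\begin{equation}\label{contra}
0.543+0.431x^2+\frac{3.38x^4}{1+x^2}\le-3.9\,\xi Y+m|Y|-Y^2 .
\end{equation}
If $x\le\frac15$ or $\xi Y\ge0$, the right side is at most $1.28^2/4<0.543$. So $x>\frac15$ and $\xi Y<0$. In particular $1-x\le(1-x^2)/1.2$. We claim that $|Y|\le m$.

\emph{Case 1: $\xi>0$ and $Y<0$.} Here $H-k\le k_*(t+L)-k_*(r)\le0.526y$. By \eqref{Y} and \eqref{L2},
\[
-Y\le0.526L(1-x)+\sigma^2(1-H)\le L(1.09-0.65H)(1-x^2)\le m .
\]

\emph{Case 2: $\xi<0$ and $Y>0$.} Let $\gamma=\coth2r\le1/H$. Then $(\gamma-\mu_1)(\gamma-\mu_2)=\gamma^2-1=(\gamma-T)^2$, and hence $(\gamma-\mu_1)+\Theta^2(\gamma-\mu_2)\ge2\Theta(\gamma-T)$. Therefore
\[
Y\le\mu_1+\Theta^2\mu_2-2H\Theta\le2\Theta(T-H)+(1-\Theta)^2\gamma .
\]
The first term is at most $s^2L(1-x)\le0.367(1-x^2)$. We have $1-\Theta\le0.586\sigma^2\le0.381L(1-x^2)$ and $L^2\le0.8H$, so the second term is at most $0.117(1-x^2)$. This proves the claim.

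The right side of \eqref{contra} is $|Y|(3.9x+m-|Y|)$. It increases for $|Y|\in[0,m]$, because $3.9x\ge m$. So it is at most $1.95x(1-x^2)$. Now use the elementary inequalities
\[
x(1-x^2)\le0.128+0.52x,\qquad \frac{x^4}{1+x^2}\ge0.2x^2-0.012 .
\]
They turn \eqref{contra} into $1.107x^2-1.014x+0.252\le0$. This is impossible, since the discriminant is negative.
\end{proof}

\begin{proposition}\label{AFstable}
An admissible graph of mean curvature $H$ is strictly stable.
\end{proposition}

\begin{proof}
We apply Lemma \ref{stability} with $\chi=-y$. Let $(a,b)$ be either ordering of $\mu_1,\mu_2$, and put
\[
R=R(a,b),\qquad D=b-y,\qquad j=H(1-N)\ge0 .
\]
We have $1+\mu_1\mu_2-2Hk=N(s^2+(T-H)^2)$ and $k-H=N(T-H)-j$. By \eqref{basic}, $y(T-H)\le s^2L^2/4$. So the first two terms of $R$ add up to at least $1.7Ns^2+2yj$.

For the third term, note that $2(1-\Theta)=\sigma^2+(1-\Theta)^2$ and $(1-\Theta)^2\le0.1$. Also $2k-y\ge2NH-y\ge-(1-N)y$, because $y\le2H$. So this term is at least $\sigma^2H(2NH-y)-0.1yj$. Since $a\le1$, we obtain
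\begin{equation}\label{R1}
R\ge V+1.9yj-\sigma^2\Big[(1+H)y+\frac{D^2}{\Theta^2}\Big],\qquad V:=N(1.7s^2+2H^2\sigma^2).
\end{equation}
The lower bound for $N$ in \eqref{basic} gives
\begin{equation}\label{V}
V\ge0.612(1-\omega)+2\sigma^2\omega,\qquad\omega=\frac{9H^2}{25-16H^2}\in(0,1).
\end{equation}
Maximizing over $y$ in \eqref{barrier}, and then using \eqref{L1}, we find
\[
\tfrac{11}8\sigma^2-y\le0.464L\le\tfrac38,\qquad\tfrac{11}8\sigma^2+y\le1.464L\le H+\tfrac38 .
\]
Since $H-1-y\le D\le1-y$, this gives $|D|\le\frac{11}8\Theta^2$. We may therefore replace $D^2/\Theta^2$ by $\frac{11}8|D|$ in \eqref{R1}.

\emph{Case 1: $D\ge0$.} Then $|D|\le1-y$, and
\[
R\ge(1-y)\big[V-\tfrac{11}8\sigma^2\big]+y\big[V+1.9j-(1+H)\sigma^2\big].
\]
If $\sigma^2\le0.445$, then $\frac{11}8\sigma^2<0.612$, and the first bracket is positive by \eqref{V}. If $\sigma^2>0.445$, then $L>0.684$, so $H>0.65$ and $\omega>\frac15$. As $\sigma^2<\frac12$, we get $V\ge(\frac45\cdot1.224+\frac25)\sigma^2>\frac{11}8\sigma^2$. So the first bracket is again positive. For the second bracket, $\sigma^2<\frac12$ gives
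\[
V+1.9j\ge\sigma^2\big[N(3.4-1.4H^2)+3.8H(1-N)\big]\ge(1+H)\sigma^2 .
\]
The last inequality is affine in $N$, and it holds at $N=9/25$ and at $N=1$. Hence $R>0$.

\emph{Case 2: $D<0$.} We have $b\ge H-1$, and also $b\ge2k-1\ge2H-2j-1$. Thus $|D|\le y+1-2H+i$, where $i=\min(2j,H)$. We also have $1.9yj\ge1.8\sigma^2yi$. After these substitutions, the coefficient of $i$ in \eqref{R1} is $-\sigma^2(\frac{11}8-1.8y)\le0$. So we may replace $i$ by $H$, which gives
\[
R\ge V-\sigma^2W,\qquad W=\big(\tfrac{19}8-0.8H\big)y+\tfrac{11}8(1-H).
\]
By \eqref{V} it suffices to show that $W\le2$ and $\sigma^2W<0.612$. From $y\le\frac14+\frac23H$ we get
\[
W\le\tfrac{63}{32}+\tfrac1{120}H-\tfrac8{15}H^2<2 .
\]
By \eqref{barrier}, $\sigma^2y\le0.386L^2$ and $\frac{11}8\sigma^2\le0.894L$. Together with $H\ge\frac32L-\frac38$, this yields
\begin{align*}
\sigma^2W&\le0.386L^2(2.675-1.2L)+0.894L(1.375-1.5L)\\
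&\le(0.45L-0.3L^2)+(0.78L-0.46L^3)\le0.17+0.4<0.612 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thmAF}}

\begin{proof}
The minimal fiber is strictly stable. So for $H$ near $0$ there is a smooth family of graphs $u_H=H\psi+O(H^2)$ of mean curvature $H$, where
\[
\Delta\psi-2(1-\lambda^2)\psi=-2 .
\]
The strong maximum principle gives $1<\psi<25/9$. By \eqref{HL}, $t=H+O(H^2)$ and $t+L=\frac{25}9H+O(H^2)$. For small $H>0$, it follows that $p(u_H)$ is at least a positive multiple of $H$, while $\sigma^2=O(H^2)$. These graphs are therefore admissible.

By Propositions \ref{AFslope} and \ref{AFstable} and Lemma \ref{continuation}, the family extends to all $H\in(0,1)$, with $\partial_Hu_H>0$ and $u_H\ge\artanh H$. Reversing the normal extends it to $(-1,0)$ in the same way. Hence $(x,H)\mapsto(x,u_H(x))$ is a diffeomorphism from $\Sigma\times(-1,1)$ onto $M$.
\end{proof}

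\section{Foliations of quasi-Fuchsian ends}\label{secEnds}

Now let $M$ be any quasi-Fuchsian manifold, and let $g$ be the hyperbolic metric on one component of its conformal boundary. We recall the following facts from \cite{Epstein}; see also \cite{KS} and \cite[Section 2]{BBB}. The Epstein surfaces of the metrics $e^{2r}g$ define a local isometry from $\Sigma\times(\log2,\infty)$, with a metric of type \eqref{E}, to $M$. For large $r$ it is a diffeomorphism onto a neighborhood of the end. The function $\lambda$ is twice the pointwise norm of the Schwarzian derivative of the Riemann map, so $\lambda\le3$ by the Kraus--Nehari bound.

With $x=e^{-2r}$, we have
\begin{equation}\label{epstein}
\mu_{1,2}=\frac{1-x(1\mp\lambda)}{1+x(1\mp\lambda)},\qquad 1+k=\frac2{1+x-\lambda^2x^2/(1+x)} .
\end{equation}
In particular the level sets are strictly convex for $r>\log2$. It follows that the maps for the two ends are embeddings with disjoint images. Indeed, as $r$ decreases, a first failure of injectivity would produce two tangent sheets with opposite normals and disjoint outer sides. Strict convexity forbids this.

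We also have $|\nabla\lambda|\le6$. To see this, write $\lambda=|\phi(w)|(1-|w|^2)^2$ in the Poincar\'e disk, with $\phi$ holomorphic. Cauchy's estimate on $|w|=\frac12$ gives $|\nabla\lambda|(0)=\frac12|\phi'(0)|\le16/3$.

For $H\in[19/20,1)$ and $t=\artanh H$, we use the barrier of height $1/7$ on $[t-0.22,\,t+0.03]$. Thus $\kappa=8/7$.

\begin{proposition}\label{endsprop}
In any metric \eqref{E} with $\lambda\le3$, an admissible graph of mean curvature $H\in[19/20,1)$ is strictly admissible and strictly stable.
\end{proposition}

\begin{proof}
Put $x_0=e^{-2t}\le1/39$, so that $1+H=2/(1+x_0)$. On the graph we have $x\le e^{0.44}x_0<1/25$. At a maximum of $r$ we have $k\le H$, and hence $x\ge x_0$. At a minimum of $r$ we have $k\ge H$, and hence $x-9x^2/(1+x)\le x_0$. The left side is increasing on $[0,1/25]$, equals $1/39$ at $x=1/26$, and is at least $2x/3$ on $[0,1/26]$. Therefore, on the whole graph,
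\[
x_0\le x\le\tfrac32x_0\le\tfrac1{26}.
\]
In particular $t-0.21\le r\le t$, so $p(r)>0$. From \eqref{epstein} we get
\[
\tfrac{11}{15}\le\mu_2\le\mu_1\le\tfrac76,\qquad|k-H|\le x_0,\qquad\mu^2\le36x^2\le2.1x_0 .
\]
It follows that $G\le0.87$, and \eqref{Y} gives $|Y|\le0.1$. Since $\alpha\le2\sqrt x/(1-2x)<0.43$, Lemma \ref{Omega} gives $\Theta|\Omega|\le0.1$. The left side of \eqref{eqtouch} is then at least $\kappa^2-0.3\kappa>0.9$, and the right side is at most $\frac17+0.1$. So the graph is strictly admissible.

For stability we take $\chi=r-t\in[-0.21,0]$ in Lemma \ref{stability}. For either ordering $(a,b)$ of $\mu_1,\mu_2$, put $D=b+\chi\in(0,\frac76]$. Using $2(1-\Theta)\ge\sigma^2$ and $\Theta^{-2}\le\frac76$, we get
\[
R(a,b)\ge2\big[1-H^2-\mu^2+\chi(k-H)\big]+\sigma^2\big[(H+\chi)a+HD-\tfrac76D^2\big].
\]
The first bracket is positive because $1-H^2=4x_0/(1+x_0)^2\ge3.8x_0$. The second is positive because $(H+\chi)a\ge0.54$ and $\frac76D^2-HD\le0.48$.
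\end{proof}

\subsection{Proof of Theorem \ref{thmEnds}}

\begin{proof}
Fix $H=19/20$ and replace $B$ by $\tau B$, with $\tau\in[0,1]$. For $\tau=0$, the level set $r=t$ is admissible and has mean curvature $H$. By Proposition \ref{endsprop} and Lemma \ref{continuation}, we can continue it to $\tau=1$. We can then continue it in $H$ over $[19/20,1)$, with $\partial_Hu_H>0$ and $u_H\to\infty$ as $H\to1$. Doing this in both ends gives (2). Call the two innermost leaves $S_\pm$.

Suppose that a point of $S_\pm$ has maximal distance $d>0$ from the convex core. Lift to $\HH^3$ and take the support plane of the convex hull at distance $d$ from this point. The lifted leaf touches, from the inside, the surface at distance $d$ from that plane. Hence $\tanh d\le19/20$, that is, $d\le\frac12\log39$. This gives (3).

The compact product region between $S_-$ and $S_+$ has strictly mean-convex boundary. The proof of \cite[Theorem 1.5]{GLP} starts from one such CMC fiber in each end. It foliates the region between them by fibers that are minimal or have non-vanishing mean curvature, with the two boundary surfaces as leaves.

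It remains to make the junctions smooth. The CMC family extends slightly past $S_\pm$, by the implicit function theorem. So on the inner side of $S_\pm$ the two foliations are given by defining functions $f_1$ and $f_2$ of $S_\pm$, with $f_2/f_1$ smooth and positive. We use the level sets of $(1-\zeta)f_1+\zeta f_2$, where $\zeta$ is a slowly varying function of $\log|f_1|$ that passes from $0$ to $1$ very near $S_\pm$. The modified leaves are $C^2$-close to $S_\pm$, so their mean curvature does not vanish. This gives (1).
\end{proof}

\section{Beyond the almost-Fuchsian range}\label{secSharp}

We begin with the model surface. It belongs to the family of helicoidal minimal surfaces studied in \cite{Ripoll}.

\begin{lemma}\label{ribbon}
For every $\e\in(0,0.1)$ there is a complete embedded minimal plane $\Pi\subset\HH^3$, invariant under a one-parameter group of screw motions, whose principal curvatures $\pm\lambda$ satisfy $\sup\lambda<1+\e$, and such that:
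\begin{enumerate}
\item $\mathcal L(1+\lambda)\le-1$;
\item $\Pi$ is quasi-isometrically embedded;
\item $\Pi$ is not area-minimizing.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the metric of $\HH^3$ as $d\rho^2+\sinh^2\!\rho\,d\vartheta^2+\cosh^2\!\rho\,dz^2$, and let $X=\partial_z+\beta\partial_\vartheta$. The orbit space of $X$ is a plane with polar coordinates $\rho$ and $\psi=\vartheta-\beta z$. The area of an invariant surface per unit of $z$ is the length of its profile curve in the metric
\[
|X|^2d\rho^2+f^2d\psi^2,\qquad f=\sinh\rho\cosh\rho .
\]
So the geodesics of this metric give minimal surfaces. Fix $\rho_0$ with $\coth\rho_0<1+\e$, and take the geodesic whose closest point to the origin is $(\rho_0,0)$. By Clairaut's relation, $\psi$ is monotone along it, with total variation
\[
2\int_{\rho_0}^\infty\frac{f(\rho_0)\,|X|\,d\rho}{f\sqrt{f^2-f(\rho_0)^2}} .
\]
For $\beta=1$ this is less than $\pi$, because $|X|<f'$. It tends to infinity with $\beta$. Choose $\beta>1$ so that it equals $3\pi/2$. The geodesic is then simple, and we let $\Pi$ be the corresponding surface.

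Along the orbit at $\rho=\rho_0$, take an orthonormal frame containing $X/|X|$. The diagonal and off-diagonal entries of the second fundamental form have absolute values $(1+\beta^2)f/|X|^2$ and $\beta/|X|^2$. Hence the value $\Lambda$ of $\lambda$ on this orbit satisfies
\[
\Lambda^2=\frac{\sinh^2\rho_0+\beta^2\cosh^2\rho_0}{\cosh^2\rho_0+\beta^2\sinh^2\rho_0}<\coth^2\rho_0 .
\]
The induced metric is $dl^2+v(l)^2dx^2$, where $v=|X|/|X|_{\rho_0}\ge1$ is even in $l$. The Hopf differential is invariant, so $\lambda=\Lambda/v^2\le\Lambda$. The Gauss equation $v''=(1+\lambda^2)v$ integrates to
\begin{equation}\label{firstint}
(v'/v)^2=1+(\Lambda-\Lambda^{-1})\lambda-\lambda^2 .
\end{equation}
Using $\Delta\log\lambda=-2(1+\lambda^2)$, we obtain (1):
\[
\mathcal L(1+\lambda)=-2+\big(2+4(\Lambda-\Lambda^{-1})\big)\lambda^2-4\lambda^3\le-2+3\lambda^2-4\lambda^3\le-1 .
\]

For (2), parametrize the profile curve by $\tau\in\R$, with $\rho=|\tau|$ for large $|\tau|$. We have $d\psi/d\rho=O(e^{-3\rho})$. So the coordinates $(\tau,z)$ give a bi-Lipschitz map from $\HH^2=(\R^2,\,d\tau^2+\cosh^2\!\tau\,dz^2)$ to $\Pi$. It stays at bounded distance from the map given by $\rho=|\tau|$, $\vartheta=\beta z+\frac{3\pi}4\operatorname{sgn}\tau$. Distances in $\HH^3$ satisfy
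\[
\cosh d=\cosh(\rho-\rho')+\cosh\rho\cosh\rho'\big(\cosh(z-z')-1\big)+\sinh\rho\sinh\rho'\big(1-\cos(\vartheta-\vartheta')\big).
\]
The same formula holds in $\HH^2$, with $\vartheta-\vartheta'=0$ if $\tau\tau'\ge0$ and $\vartheta-\vartheta'=\pi$ otherwise. The function $\cosh w-\cos(\beta w+\frac{3\pi}2)$ has a positive lower bound on $\R$. Hence our map decreases $\cosh d$ by at most a constant factor, which proves (2).

For (3), the arc $|\psi|\le\pi/2$ of the geodesic has the same endpoints and the same length as its rotation by $\pi$. A slightly longer arc is therefore not length-minimizing. Replace that arc by a shorter one on the range $|z|\le z_0$, and close up the surface in the planes $z=\pm z_0$. The area saved is proportional to $z_0$, and the area added is independent of $z_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmSharp}}

\begin{proof}
The coordinates $x$ and $\int dl/v$ identify $\Pi$ conformally with a strip. Write its metric as $e^{2u}h$, where $h$ is the hyperbolic metric of the strip, and its second fundamental form as $\operatorname{Re}q$. Let $\delta$ be the $h$-distance to the axis of the strip. Then $u$ and $\lambda$ are functions of $\delta$, and $|q|_h=e^{2u}\lambda=C_0\sech^2\delta$ for a constant $C_0$. By \eqref{firstint}, $u\to0$ as $\delta\to\infty$. The Gauss equation is
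\[
\mathcal N_q(u):=\Delta_hu+1-e^{2u}-|q|_h^2e^{-2u}=0 ,
\]
so the derivatives of $u$ and $\lambda$ also tend to zero. The linearization of $\mathcal N_q$ at $u$ is $e^{2u}\mathcal L$. By Lemma \ref{ribbon}(1), there is $c_1>0$ such that, for all small $\eta>0$,
\begin{equation}\label{supersub}
\pm\,\mathcal N_q\big(u\pm\eta(1+\lambda)\big)\le-c_1\eta .
\end{equation}

Take hyperbolic metrics $h_i$ on $\Sigma$ with simple closed geodesics $\gamma_i$ whose lengths tend to zero. Their collars have half-widths $w_i\to\infty$. Let $\delta_i$ be the distance to $\gamma_i$. Identify one lift of $\gamma_i$ with the axis of the strip. Summing the translates of $q$, one for each lift of $\gamma_i$, defines a holomorphic quadratic differential $q_i$ on $(\Sigma,h_i)$.

From any point, all lifts except the nearest one are at distance at least $w_i$. The number of lifts at distance between $m$ and $m+1$ is $O(e^m)$, uniformly in $i$, because distinct lifts are far apart. So the terms other than the nearest one add up to $O(e^{-w_i})$. In particular, $|q_i|_{h_i}-C_0\sech^2\delta_i\to0$ uniformly.

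Let $\zeta_i$ be a cutoff function of $\delta_i$, with uniformly bounded derivatives, that passes from $1$ to $0$ on $[w_i-2,w_i-1]$. Fix a small $\eta$. By \eqref{supersub} and the decay of $u$ and $\lambda$, the functions
\[
\pm\eta+\zeta_i\cdot(u\pm\eta\lambda)(\delta_i)
\]
are a supersolution and a subsolution of the Gauss equation for $(h_i,q_i)$ when $i$ is large. There is a solution between them. Letting $\eta\to0$ slowly, we get solutions $u_i$ with $u_i-u(\delta_i)\to0$ uniformly.

The data $(e^{2u_i}h_i,\operatorname{Re}q_i)$ define equivariant minimal immersions $F_i:\widetilde\Sigma\to\HH^3$. For large $i$ their principal curvatures lie in $(-1-\e,1+\e)$. For any choice of base points, a subsequence of the $F_i$ converges smoothly on compact sets, up to isometries, either to $\Pi$ or to a totally geodesic plane. Both limits are embedded and quasi-isometrically embedded. Hence, for each radius and all large $i$, the restriction of $F_i$ to every ball of that radius is injective and quasi-isometric, with constants independent of the radius.

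In $\HH^3$, a path that is quasi-geodesic on all subintervals of a sufficiently large fixed length is a global quasi-geodesic, with uniform constants \cite[Chapter 3]{CDP}. So for large $i$ the maps $F_i$ are uniform quasi-isometric embeddings, and therefore also injective. Their holonomy groups are thus quasi-Fuchsian. Each $F_i$ descends to a minimal fiber $\Sigma_i$ of the quotient $M_i$. With base points on $\gamma_i$, the planes $F_i(\widetilde\Sigma)$ converge to $\Pi$ with multiplicity one on compact subsets of $\HH^3$.

Suppose that, for infinitely many $i$, the surface $\Sigma_i$ is a leaf of a foliation by fibers in which the mean curvature vector of every other leaf points towards $\Sigma_i$. The unit normal field of this foliation has non-negative divergence above $\Sigma_i$ and non-positive divergence below it. By the divergence theorem, $F_i(\widetilde\Sigma)$ is an area-minimizing boundary in $\HH^3$. Then so is $\Pi$, which contradicts Lemma \ref{ribbon}(3).

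A monotone CMC foliation of $M_i$ would be such a foliation, because its minimal leaf would be $\Sigma_i$. If $\Sigma_i$ were the only minimal fiber, the foliation of Theorem \ref{thmEnds} would be one as well. So for large $i$ the manifold $M_i$ has all the required properties.
\end{proof}

\end{document}
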